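# An elementary proof of the description of the center of affine $\mathfrak{gl}_{n|1}$ at the critical level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamović, Feigin and Nakatsuka described the center of the affine vertex superalgebra of $\mathfrak{gl}_{n|1}$ at the critical level using $\mathcal W$-superalgebras and their dualities. We give a short proof of all three parts of their theorem: the generators, the associated graded algebra, and the character. Evaluating a classical invariant on a companion-type matrix gives a first-order cancellation condition. Polynomial interpolation solves this condition and counts its solutions. The only non-textbook input is the centrality of the Molev–Ragoucy Berezinian.

## 1. The theorem

Fix $n\ge1$ and put $N=n+1$. Set $\bar\imath=0$ for $i\le n$ and $\bar N=1$. The Lie superalgebra $\mathfrak g=\mathfrak{gl}_{n|1}$ has basis $E_{ij}$, $1\le i,j\le N$, with
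$$[E_{ij},E_{kl}]=\delta_{jk}E_{il}-(-1)^{(\bar\imath+\bar\jmath)(\bar k+\bar l)}\delta_{il}E_{kj}.$$
Let $\mathfrak h$ be the diagonal subalgebra, and write $Y[r]=Yt^r$ for $Y\in\mathfrak g$.

Let $V$ be the vacuum module of $\widehat{\mathfrak g}$ at the critical level, given by $-\frac12$ times the Killing form. Identify $V$ with $U=U(t^{-1}\mathfrak g[t^{-1}])$. The center of the vertex superalgebra $V$ is $\mathfrak z=V^{\mathfrak g[t]}$. It is a subalgebra of $U$ stable under the derivation $T=-d/dt$, and its vertex algebra structure is this differential algebra structure. We give $Y[-r]$ *weight* $r$ and write $\operatorname{ch}$ for the Hilbert series by weight.

The level zero Heisenberg vertex algebra is the differential polynomial ring
$$\pi=U(t^{-1}\mathfrak h[t^{-1}])=\mathbb C[T^ru_i:\ 1\le i\le N,\ r\ge0],\qquad u_i=-E_{ii}[-1].$$
The sign is immaterial, since $u_i\mapsto -u_i$ is an automorphism of $\pi$. In the ring of pseudo-differential operators over $\pi$, where $[\partial,\xi]=T\xi$, define $W_p\in\pi$ by
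$$(\partial-u_1)\cdots(\partial-u_n)(\partial+u_N)^{-1}=\sum_{p\ge0}W_p\,\partial^{\,n-1-p}.\tag{1}$$

A polynomial in $u_1,\dots,u_N$ is *supersymmetric* if it is symmetric in $u_1,\dots,u_n$ and becomes independent of $\zeta$ after the substitution $u_n=\zeta$, $u_N=-\zeta$. These polynomials form a ring $\Lambda$. The ring $\Lambda_{\rm aff}$ of *affine supersymmetric polynomials* is the differential subalgebra of $\pi$ generated by $\Lambda$.

Let $S=\operatorname{gr}U=S(t^{-1}\mathfrak g[t^{-1}])$, taken for the PBW filtration. The action of $\mathfrak g[t]$ on $V$ induces an action on $S$ by superderivations:
$$Y[r]\cdot Y'[-s-1]=\begin{cases}[Y,Y'][r-s-1],&s\ge r,\\ 0,&s<r.\end{cases}\tag{2}$$
Thus $\operatorname{gr}\mathfrak z\subseteq S^{\mathfrak g[t]}$. Let $\operatorname{res}:S\to\pi$ be the homomorphism that sets the off-diagonal generators to zero. Finally, put $(x;q)_m=\prod_{i=0}^{m-1}(1-xq^i)$.

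**Theorem.** *For every $n\ge 1$:*

1. *The Harish-Chandra projection is an embedding of vertex algebras $\mathfrak z\hookrightarrow\pi$. Its image is the differential subalgebra generated by $W_1,W_2,\dots$.*
2. *We have $\operatorname{gr}\mathfrak z=S^{\mathfrak g[t]}$, and $\operatorname{res}$ maps this differential algebra isomorphically onto $\Lambda_{\rm aff}$.*
3. *The character of the center is*
$$\operatorname{ch}\mathfrak z=\frac{1}{\prod_{i=1}^{n-1}(q^i;q)_\infty}\sum_{d\ge0}\frac{q^{nd}}{(q;q)_d^2}
=\frac{\sum_{m\ge0}(-1)^mq^{m(m+1)/2}(q^{m+1};q)_{n-1}}{(q;q)_\infty^2\,\prod_{i=1}^{n-1}(q^i;q)_\infty}.$$

### Previous results

Molev and Ragoucy [MR] constructed central elements for all $\mathfrak{gl}_{m|n}$ and conjectured that they generate the center. Molev and Mukhin [MM] settled $\mathfrak{gl}_{1|1}$ by constructing an explicit basis of $S^{\mathfrak g[t]}$; see also [A]. Adamović and Nakatsuka [AN] settled $\mathfrak{gl}_{2|1}$.

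For general $n$ the theorem is due to Adamović, Feigin and Nakatsuka [AFN, Theorem A], whose proof is the only one I know. Besides the elements of [MR], it uses:

- quantum Hamiltonian reduction, Wakimoto realizations and screening operators;
- the Feigin–Semikhatov duality and explicit generators of the subregular $\mathcal W$-algebra;
- the theorem of [MM] for $\mathfrak{gl}_{1|1}$;
- a false theta function expansion, for the character.

Their Theorem B, on cosets at non-critical levels, is a separate result and is not treated here.

### What is new

The contribution is the proof, which uses none of the four items above. In particular, the case $n=1$ is proved along with the others. The new steps are Lemma 4, which derives a cancellation condition from a single odd root vector, and Proposition 1, which solves it.

The argument determines all of $S^{\mathfrak g[t]}$, as predicted by [MM, Conjecture 4.3], whereas [AFN, Theorem A] is stated for its subalgebra $\operatorname{gr}\mathfrak z$. It also produces the character directly as a series with positive terms.

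Several ideas are borrowed. Passing to classical invariants and restricting to a slice are standard for Lie algebras [F, Chapter 3]. Molev and Mukhin suggested that an affine cancellation property should characterize $\Lambda_{\rm aff}$. Realizing graded duals by symmetric polynomials is the method of Feigin and Stoyanovsky [FS], applied to arc rings in [DF]. Lemma 3 is a standard kind of argument (compare [MM, §4]), and Harish-Chandra images as in Lemma 5 are computed in [MNR, Appendix A]. We prove both lemmas here.

**Notation.** For an element $\xi$ of a differential algebra, put $\xi_r=T^r\xi/r!$ and $\xi(z)=\sum_{r\ge0}\xi_rz^r$, with $\xi_r=0$ for $r<0$. The map $\xi\mapsto\xi(z)$ is a ring homomorphism. For an indexed element such as $a_i$ we write $a_{i,r}$.

## 2. Cancellation and interpolation

Let $B=\mathbb C[c_r,v_r:r\ge0]$ be a polynomial ring, where $c_r$ has weight $n+r$ and $v_r$ has weight $1+r$. Let $\Gamma\subset B$ be the subalgebra generated by the coefficients of the series $c(z)v(z)^j$, $j\ge0$.

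A polynomial $f(c,v)$ in two variables lies in $\mathbb C[c,cv,cv^2,\dots]$ as soon as $c$ divides $\partial f/\partial v$. Part (a) below is the affine version of this fact.

**Proposition 1.** (a) *Let $f\in B$. Suppose there are $g_0,g_1,\ldots\in B$, almost all zero, such that*
$$\frac{\partial f}{\partial v_r}=\sum_{s\ge r}g_s\,c_{s-r}\qquad\text{for all }r\ge0.\tag{C}$$
*Then $f\in\Gamma$.*

(b) $\displaystyle\operatorname{ch}\Gamma=\sum_{d\ge0}q^{nd}/(q;q)_d^2$.

*Proof.* Let $B_{d,k}$ be the part of $B$ of degree $d$ in the $c_r$ and degree $k$ in the $v_r$. The algebra $\Gamma$ is bigraded, and (C) passes to bihomogeneous components. In degree $d=0$, both $\Gamma$ and the solutions of (C) consist of the constants. So fix $d\ge1$ and $k\ge0$.

*The dual space.* Let $R=\mathbb C[x_1,\dots,x_d,y_1,\dots,y_k]$, with its action of $G=\mathfrak S_d\times\mathfrak S_k$. Define a pairing $B_{d,k}\times R\to\mathbb C$ by
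$$\langle f,x^\alpha y^\beta\rangle=\partial_{c_{\alpha_1}}\cdots\partial_{c_{\alpha_d}}\,\partial_{v_{\beta_1}}\cdots\partial_{v_{\beta_k}}f .$$
It is $G$-invariant in the second argument. The monomials of $B_{d,k}$ and the $G$-orbit sums of monomials of $R$ are dual bases up to nonzero scalars. So the pairing is perfect between the weight $nd+k+e$ part of $B_{d,k}$ and the degree $e$ part of $R^G$. Both are finite-dimensional.

*The annihilator of $\Gamma$.* Put $P(y)=\prod_{i=1}^d(y-x_i)$. Let $J\subset R$ be the ideal generated by $P(y_1),\dots,P(y_k)$. Let $R'$ consist of the polynomials of degree less than $d$ in each $y_j$. Division with remainder gives $R=J+R'$.

Elements of $J$ vanish on the grid $(y_1,\dots,y_k)\in\{x_1,\dots,x_d\}^k$. An element of $R'$ vanishing on this grid is zero, by Lagrange interpolation over the field $\mathbb C(x_1,\dots,x_d)$. Hence $J$ is exactly the ideal of polynomials vanishing on the grid, and $R=J\oplus R'$ as graded $G$-modules.

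By definition, $\Gamma_{d,k}=\Gamma\cap B_{d,k}$ is spanned by the coefficients of the series
$$c(z_1)\cdots c(z_d)\,v(z_{i_1})\cdots v(z_{i_k}),\qquad 1\le i_1,\dots,i_k\le d.$$
Pairing this series with $\phi\in R^G$ gives $d!\,k!\,\phi(z_1,\dots,z_d,z_{i_1},\dots,z_{i_k})$. Therefore
$$\text{the annihilator of }\Gamma_{d,k}\text{ in }R^G\text{ is }J^G.\tag{3}$$

*Proof of (a).* Let $f\in B_{d,k}$ satisfy (C). By (3), it suffices to show $\langle f,J\rangle=0$. If $k=0$, then $J=0$. Otherwise we may take $g_s\in B_{d-1,k-1}$. Condition (C) with $r=\beta_1$ and the Leibniz rule give
$$\langle f,x^\alpha y^\beta\rangle=\sum_{i=1}^d\Big(\prod_{l\ne i}\partial_{c_{\alpha_l}}\prod_{j\ge2}\partial_{v_{\beta_j}}\Big)\,g_{\alpha_i+\beta_1}.$$
The $i$-th summand depends on $\alpha_i$ and $\beta_1$ only through their sum. As a linear functional on $R$, it therefore kills all multiples of $y_1-x_i$. So every summand kills $P(y_1)R$. By $G$-invariance, $\langle f,J\rangle=0$.

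*Proof of (b).* By (3), the graded dual of $\Gamma_{d,k}$ is $R^G/J^G\cong(R')^G$. This has a basis of orbit sums of the monomials $x^\alpha y^\beta$ with all $\beta_j<d$. Hence $\bigoplus_k\Gamma_{d,k}$ has the same character as
$$\{\text{forms of degree }d\text{ in }c_0,c_1,\dots\}\otimes\mathbb C[v_0,\dots,v_{d-1}].$$
The two factors have characters $q^{nd}/(q;q)_d$ and $1/(q;q)_d$. ∎

## 3. Coordinates for supersymmetric polynomials

Put $v=-u_N$. Define $a_1,\dots,a_{n-1},c\in\mathbb C[u_1,\dots,u_N]$ by division with remainder:
$$\prod_{i=1}^n(\lambda-u_i)=(\lambda-v)\,Q(\lambda)+c,\qquad Q(\lambda)=\lambda^{n-1}+a_1\lambda^{n-2}+\dots+a_{n-1}.\tag{4}$$
The weights of $a_i$, $c$, $v$ are $i$, $n$, $1$.

**Lemma 2.** *The ring $\Lambda$ is generated by $a_1,\dots,a_{n-1}$ and the $cv^j$, $j\ge0$. The elements $a_{i,r},c_r,v_r$ of $\pi$ are algebraically independent. Consequently*
$$\Lambda_{\rm aff}=\mathbb C[a_{i,r}:1\le i<n,\ r\ge0]\otimes\Gamma.$$

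*Proof.* By (4), $\mathbb C[a,c,v]$ is the ring of all polynomials in $u_1,\dots,u_N$ that are symmetric in $u_1,\dots,u_n$. The substitution $u_n=v=\zeta$ sends $c$ to $0$. It sends the $a_i$, up to sign, to the elementary symmetric polynomials in $u_1,\dots,u_{n-1}$. These and $\zeta$ are algebraically independent. Hence $\Lambda=\mathbb C[a]+c\,\mathbb C[a,c,v]$, which proves the first claim.

Now assign complex values to all $a_{i,r},c_r,v_r$, so that the right side of (4) becomes a monic polynomial over $\mathbb C[[z]]$. Suppose its roots at $z=0$ are simple, which is a nonempty Zariski open condition. By Hensel's lemma it factors as $\prod_i(\lambda-u_i(z))$. So the assigned values are attained by a homomorphism $\pi\to\mathbb C$. An algebraic relation would thus vanish on a dense set, and must be zero. ∎

## 4. The classical invariants

Put $X_{ij}=-(-1)^{\bar\imath}E_{ij}[-1]$. Then $X_{ii}=u_i$ for $i\le n$, and $X_{NN}=v$. The algebra $S$ is free supercommutative on the $X_{ij,r}$, $r\ge 0$.

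**Lemma 3.** *The map $\operatorname{res}$ is injective on $S^{\mathfrak g[t]}$.*

*Proof.* Grade $S$ by the degree in the off-diagonal variables. Let $F'$ be the lowest nonzero component of a nonzero invariant $F$. For $i\ne j$, the derivation $E_{ji}[r]$ has components only in degrees $-1,0,1$. By (2), its component of degree $-1$ is
$$\pm\sum_{s\ge r}(X_{ii}-X_{jj})_{s-r}\,\frac{\partial}{\partial X_{ij,s}},$$
and this must kill $F'$. If $F'$ involves some $X_{ij,r}$, take the largest such $r$. Then $(X_{ii}-X_{jj})\,\partial F'/\partial X_{ij,r}=0$, which is impossible because $X_{ii}-X_{jj}$ is not a zero divisor. So $F'$ involves only diagonal variables, and $\operatorname{res}F=F'\ne0$. ∎

**Lemma 4.** $\operatorname{res}\big(S^{\mathfrak g[t]}\big)\subseteq\Lambda_{\rm aff}$.

*Proof.* Expand an invariant $F$ in the odd variables $X_{iN,s}$, $X_{Nj,s}$ with $i,j\le n$. The coefficients of this expansion are polynomial functions of the matrix series $A(z)=(X_{ij}(z))_{i,j\le n}$ and of $v(z)$. Let $\Phi(A,v)$ be the term free of odd variables. Put $\theta=X_{N1,0}$, and let $F_{i,s}(A,v)$ be the coefficient of the monomial $X_{iN,s}\,\theta$.

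*Step 1: even invariance.* In terms of the $n\times n$ matrix units $e_{ij}$, define
$$M=v\,e_{11}+\sum_{i=1}^{n-1}e_{i,i+1}-c\,e_{n1}-\sum_{j=2}^na_{n+1-j}\,e_{nj}.$$
For $n=1,2,3$ this is
$$(v-c),\qquad\begin{pmatrix}v&1\\-c&-a_1\end{pmatrix},\qquad\begin{pmatrix}v&1&0\\0&0&1\\-c&-a_2&-a_1\end{pmatrix}.$$
Let $f=\Phi(M(z),v(z))\in\mathbb C[a_{i,r},c_r,v_r]\subset\pi$. We claim that $\operatorname{res}F=f$.

The subalgebra $\mathfrak{gl}_n[t]$ preserves the degree in the odd variables, so it kills $\Phi$. It fixes $v(z)$ and acts on $A(z)$ by infinitesimal conjugation. Now $\Phi$ depends only on $A(z)$ modulo some $z^m$, and the group $GL_n(\mathbb C[z]/z^m)$ is connected. Hence $\Phi$ is invariant under conjugation of $A(z)$ by $GL_n(\mathbb C[[z]])$.

By (4), for each $i\le n$ the column vector
$$\big(1,\ u_i-v,\ u_i(u_i-v),\ \dots,\ u_i^{n-2}(u_i-v)\big)^{\mathsf T}$$
is an eigenvector of $M$ with eigenvalue $u_i$. (For $n=1$ the vector is $(1)$.) The determinant of these $n$ vectors is the Vandermonde determinant of $u_1,\dots,u_n$. So for complex series $u_i(z),v(z)$ with $u_1(0),\dots,u_n(0)$ distinct, $M(z)$ is conjugate over $\mathbb C[[z]]$ to $\operatorname{diag}(u_1(z),\dots,u_n(z))$. Thus $f$ and $\operatorname{res}F$ agree on a dense set, which proves the claim.

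*Step 2: odd invariance.* By (2), the odd derivation $D_r=-E_{N1}[r]$ acts as follows, for $i,j\le n$:
$$\begin{aligned}
D_rX_{ij,s}&=\delta_{i1}X_{Nj,s-r},&\qquad D_rv_s&=X_{N1,s-r},\\
D_rX_{iN,s}&=(\delta_{i1}v-X_{i1})_{s-r},& D_rX_{Nj,s}&=0.
\end{aligned}$$
Taking the coefficient of the odd monomial $\theta$ in $D_rF=0$ gives
$$\frac{\partial\Phi}{\partial X_{11,r}}+\frac{\partial\Phi}{\partial v_r}+\sum_{i=1}^n\sum_{s\ge r}F_{i,s}\,(\delta_{i1}v-X_{i1})_{s-r}=0.\tag{5}$$
Substitute $A=M$, and use the independent variables $a_{i,r},c_r,v_r$. The variable $v$ enters $M$ only through the term $v\,e_{11}$, so the first two terms of (5) add up to $\partial f/\partial v_r$. Moreover $\delta_{i1}v-M_{i1}=\delta_{in}c$. Hence
$$\frac{\partial f}{\partial v_r}=-\sum_{s\ge r}F_{n,s}(M,v)\,c_{s-r}\qquad\text{for all }r\ge 0.$$
Expanding in monomials in the $a_{i,r}$, we see that each coefficient of $f$ satisfies (C). By Proposition 1(a) and Lemma 2, $f\in\Lambda_{\rm aff}$. ∎

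## 5. The Berezinian

We now regard the $X_{ij,r}$ as elements of $U$. Adjoin to $U$ an even element $\tau$ with $[\tau,\xi]=T\xi$, and let $\varepsilon$ be a central formal variable. The $N\times N$ matrix $Z$ with entries
$$Z_{ij}=\delta_{ij}(1+\varepsilon\tau)-\varepsilon X_{ij}$$
is invertible over $U[\tau][[\varepsilon]]$. Define $b_{pl}\in U$ by
$$\operatorname{Ber}Z:=\Big(\sum_{\sigma\in\mathfrak S_n}\operatorname{sgn}(\sigma)\,Z_{\sigma(1)1}\cdots Z_{\sigma(n)n}\Big)(Z^{-1})_{NN}=\sum_{p\ge l\ge0}b_{pl}\,\varepsilon^p\tau^{p-l}.$$
We quote the following result, which supplies central elements but gives no upper bound on $\mathfrak z$.

**Theorem (Molev–Ragoucy [MR, §1.3 and §3.1]).** *All $b_{pl}$ belong to $\mathfrak z$.*

Recall the Harish-Chandra projection. Let $K$ be the left ideal of $U$ generated by the $X_{ij,r}$ with $i<j$. It satisfies $K\pi\subseteq K$ and $TK\subseteq K$. Order PBW monomials with lower triangular factors first, then diagonal factors, then upper triangular factors. A monomial commuting with $\mathfrak h$ is either purely diagonal or ends in an upper triangular factor. So the $\mathfrak h$-invariants, which contain $\mathfrak z$, decompose as
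$$U^{\mathfrak h}=\pi\oplus(U^{\mathfrak h}\cap K).$$
The projection $\chi:U^{\mathfrak h}\to\pi$ is therefore a homomorphism of differential algebras. It deletes the non-diagonal PBW monomials, so it preserves the PBW filtration and induces $\operatorname{res}$ on the associated graded algebra.

**Lemma 5.** $\chi(b_{pp})=W_p$.

*Proof.* Work modulo $K[\tau][[\varepsilon]]$. This is a left ideal, it is stable under right multiplication by $\pi[\tau][[\varepsilon]]$, and it contains $Z_{ij}$ for $i<j$.

The identity $\sum_j(Z^{-1})_{Nj}Z_{jN}=1$ gives $(Z^{-1})_{NN}\equiv (Z_{NN})^{-1}$. If $\sigma\ne1$, the largest $j$ moved by $\sigma$ satisfies $\sigma(j)<j$. The factor $Z_{\sigma(j)j}$ is then followed only by diagonal factors, so the term of $\sigma$ vanishes. Thus
$$\operatorname{Ber}Z\equiv Z_{11}\cdots Z_{nn}(Z_{NN})^{-1}=\sum_{p\ge0}W_p\,\varepsilon^p(1+\varepsilon\tau)^{n-1-p}.$$
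The last equality is (1) after substituting $\partial\mapsto\tau+\varepsilon^{-1}$ and multiplying by $\varepsilon^{n-1}$. This substitution is a ring homomorphism into $\pi[\tau]((\varepsilon))$, because it preserves $[\partial,\xi]=T\xi$ and sends $\partial^{-1}$ to $\varepsilon(1+\varepsilon\tau)^{-1}$, a power series divisible by $\varepsilon$. Now compare the coefficients of $\varepsilon^p\tau^0$. ∎

## 6. Proof of the Theorem

**Parts 1 and 2.** The element $b_{pp}$ has PBW degree at most $p$. By Lemma 5, its class in $\operatorname{gr}_p\mathfrak z$ restricts to the degree $p$ part $w_p$ of $W_p$. Since $W_p$ has weight $p$, this part consists of the terms without derivatives. It is therefore obtained by replacing $\partial$ in (1) with a commuting variable $\lambda$. By (4),
$$\sum_{p\ge0}w_p\lambda^{n-1-p}=\frac{\prod_{i=1}^n(\lambda-u_i)}{\lambda-v}=Q(\lambda)+\sum_{j\ge0}cv^j\lambda^{-j-1}.$$
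So $w_1,w_2,\dots$ are exactly the generators $a_1,\dots,a_{n-1},c,cv,cv^2,\dots$ of $\Lambda$.

Let $\mathfrak z'\subseteq\mathfrak z$ be the differential subalgebra generated by the $b_{pp}$. The preceding computation and Lemma 4 give
$$\Lambda_{\rm aff}\subseteq\operatorname{res}(\operatorname{gr}\mathfrak z')\subseteq\operatorname{res}(\operatorname{gr}\mathfrak z)\subseteq\operatorname{res}\big(S^{\mathfrak g[t]}\big)\subseteq\Lambda_{\rm aff}.$$
All these inclusions are equalities. By Lemma 3,
$$\operatorname{gr}\mathfrak z'=\operatorname{gr}\mathfrak z=S^{\mathfrak g[t]}\xrightarrow{\ \sim\ }\Lambda_{\rm aff},$$
which is part 2.

Induction on the PBW degree now gives $\mathfrak z=\mathfrak z'$. The map $\chi$ is injective on $\mathfrak z$ because its associated graded map is injective. By Lemma 5, its image is the differential algebra generated by the $W_p$. This is part 1.

**Part 3.** The PBW filtration and $\operatorname{res}$ respect weights, so $\operatorname{ch}\mathfrak z=\operatorname{ch}\Lambda_{\rm aff}$. Lemma 2 and Proposition 1(b) give the first formula. For the second, use Euler's identities
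$$(x;q)_\infty=\sum_{m\ge0}\frac{(-1)^mq^{m(m-1)/2}x^m}{(q;q)_m},\qquad\frac1{(x;q)_\infty}=\sum_{d\ge0}\frac{x^d}{(q;q)_d}.$$
They yield
$$\begin{aligned}
\sum_{d\ge0}\frac{q^{nd}}{(q;q)_d^2}
&=\frac1{(q;q)_\infty}\sum_{d\ge0}\frac{q^{nd}\,(q^{d+1};q)_\infty}{(q;q)_d}\\
&=\frac1{(q;q)_\infty}\sum_{m\ge0}\frac{(-1)^mq^{m(m+1)/2}}{(q;q)_m}\sum_{d\ge0}\frac{q^{(n+m)d}}{(q;q)_d}\\
&=\frac1{(q;q)_\infty}\sum_{m\ge0}\frac{(-1)^mq^{m(m+1)/2}}{(q;q)_m\,(q^{n+m};q)_\infty}.
\end{aligned}$$
Since $(q;q)_m\,(q^{m+1};q)_{n-1}\,(q^{n+m};q)_\infty=(q;q)_\infty$, the second formula follows. ∎
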